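# Permanents of Powers of Doubly Stochastic Matrices: Foregger's Conjecture with a Logarithmic Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foregger conjectured that for every $n$ there is an exponent $k>1$ such that $\operatorname{per}(A^k)\le\operatorname{per}(A)$ for all doubly stochastic matrices $A$ of size $n\times n$. We prove this conjecture by showing that every $k\ge C\log n$ has the required property, where $C$ is an absolute constant. We also show that the logarithmic order is best possible: the inequality fails for some $A$ whenever $2\le k\le(\log n)/60$. The proof compares a lower bound and an upper bound on the permanent, both expressed through cuts in a weighted graph.

**Index Terms.** Permanent, doubly stochastic matrix, Foregger's conjecture, real stable polynomial, graph partitioning.

## I. Introduction

Let $[n]\triangleq\{1,\dots,n\}$, and let $\Omega_n$ be the set of doubly stochastic matrices of size $n\times n$.

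**Definition 1.** The permanent of $A=(a_{ij})_{i,j\in[n]}$ is
$$\operatorname{per}(A)\triangleq\sum_{\sigma}\prod_{i\in[n]}a_{i\sigma(i)},$$
where $\sigma$ runs over the permutations of $[n]$.

For $A\in\Omega_n$, place one particle at each element of $[n]$ and let the particles move independently with transition matrix $A$. Then $\operatorname{per}(A^k)$ is the probability that they occupy distinct positions after $k$ steps. By the theorem of Egorychev [1] and Falikman [2], the permanent is minimized over $\Omega_n$ by the matrix $J_n$ whose entries all equal $1/n$. One therefore expects additional mixing to lower this probability.

A single additional step need not do so. If $P$ is the permutation matrix of a $4$-cycle and $A=(I+P)/2$, then $\operatorname{per}(A)=8/64$, whereas $\operatorname{per}(A^2)=9/64$. In 1978, Minc [3, p. 157] recorded the following conjecture of Foregger, in which the trivial choice $k=1$ is excluded.

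**Conjecture 2.** For every $n$ there is an integer $k=k(n)>1$ such that
$$\operatorname{per}(A^k)\le\operatorname{per}(A)\qquad\text{for all }A\in\Omega_n.\tag{1}$$

The conjecture appears in the surveys [4], [5]. Chang [6], [7] verified the inequality under additional hypotheses; for example, it holds for all $k\ge2$ if $\operatorname{per}(A)>1/2$. We are not aware of an earlier proof of the general statement. The difficulty is uniformity in $A$: the powers of $A$ can mix arbitrarily slowly, and every direct sum of matrices $J_m$ gives equality in (1).

## II. Main Contributions

Our first result proves Conjecture 2.

**Theorem 3.** There is an absolute constant $C$ such that (1) holds for all $n\ge2$ and all integers $k\ge C\log n$.

We deduce it from a statement about positive semidefinite matrices.

**Theorem 4.** There is an absolute constant $C$ such that, for all $n\ge 2$, $A\in\Omega_n$, and $t\ge C\log n$,
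$$\operatorname{per}\bigl((A^t)^{\mathsf T}A^t\bigr)\le\operatorname{per}(A).$$

The logarithm cannot be avoided.

**Theorem 5.** If $2\le k\le(\log n)/60$, then $\operatorname{per}(A^k)>\operatorname{per}(A)$ for some $A\in\Omega_n$.

Hence the smallest admissible $k(n)$ in Conjecture 2 is $\Theta(\log n)$. The proofs relate to earlier work as follows.

- Our lower bound (Proposition 7) rests on Gurvits's coefficient inequality [8] and on the Bethe lower bound of Schrijver and Gurvits [9], [10]. It contains the one-column bound of Laurent and Schrijver [11], which Lavi [12] used to prove the Marcus–Minc conjecture. A lower bound for matrices near a direct sum of two blocks appears in [13, Proposition 3.1].
- Spectral estimates for permanents of doubly stochastic matrices were given by McCullagh [14] and by Han and Niles-Weed [15]. Here we need an upper bound that assumes no spectral gap and whose error vanishes at direct sums of matrices $J_m$ (Proposition 10).
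- We adapt several standard devices: path switching for pairs of matchings [16], a limit over many copies of a matrix in the spirit of [17], the clustering radii of Mettu and Plaxton [18], and the level-set argument behind Cheeger's inequality.

Section III fixes notation. Sections IV and V give the lower and upper bounds, and Section VI compares them to prove Theorems 3 and 4. Section VII proves Theorem 5, and Section VIII concludes. The longer proofs are in the appendices.

## III. Basic Definitions and Notations

Logarithms are natural, and $x_+\triangleq\max(x,0)$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. We write $1_U$ for an indicator vector, $\preceq$ for the positive semidefinite order, and $\|\cdot\|$ and $\|\cdot\|_{\mathrm F}$ for the operator and Frobenius norms. The Euclidean norm of a vector is $|\cdot|$. For a Hermitian matrix $Q$ we put $Q[\zeta]\triangleq\zeta^*Q\zeta$.

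For a matrix $X$ of size $m\times m$, let $\ell(X)\triangleq m+\log\operatorname{per}(X)$. Let $\ell_m\triangleq\ell(J_m)=\log(m!\,e^m/m^m)$ and $\ell_0\triangleq0$. For $x\in[0,1]$ let
$$\psi(x)\triangleq1+\frac{1-x}{x}\log(1-x)=\sum_{s\ge1}\frac{x^s}{s(s+1)}.$$
Then $\psi$ is convex, $\psi'\ge1/2$, and $x/2\le\psi(x)\le x$. Moreover,
$$\ell_m-\ell_{m-1}=\psi(1/m),\qquad \ell_m\le1+\tfrac12\log m.\tag{2}$$
We also use the concave increasing function $h(x)\triangleq x\log(2+1/x)$, with $h(0)\triangleq0$.

**Definition 6.** For $A\in\Omega_n$, $t\ge0$, and $U\subseteq[n]$, let
$$M_t\triangleq(A^t)^{\mathsf T}A^t,\qquad L_t\triangleq I-M_t,\qquad \kappa_t\triangleq\operatorname{tr}(M_tL_t),\qquad w_t(U)\triangleq L_t[1_U].$$
Let $\nu_j\triangleq M_1(j,j)$ and $\nu(U)\triangleq\sum_{j\in U}\nu_j$. For a partition $\mathcal P$ of $[n]$, let $E$ be the orthogonal projection onto the vectors that are constant on each part, let $F\triangleq I-E$, and let
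$$R_t\triangleq\sum_{V\in\mathcal P}\min\bigl(w_t(V),1\bigr).$$

The matrices $M_t$ decrease in the order $\preceq$, and $w_t(U)$ is the weight of the cut $(U,[n]\setminus U)$ in the graph with edge weights $M_t(i,j)$. With $\varphi=A^t1_U$, we have
$$w_t(U)=\sum_j\varphi_j(1-\varphi_j),\qquad \operatorname{tr}(EL_t)=\sum_{V\in\mathcal P}\frac{w_t(V)}{|V|}\le R_t.\tag{3}$$

We use the following known facts.

- **(F1)** If $\zeta$ is a circularly symmetric complex Gaussian vector with covariance $S$, then $\operatorname{per}(S)=\mathbb E\prod_j|\zeta_j|^2$. The permanent is monotone on positive semidefinite matrices. For real $X,Y$, one has $\operatorname{per}(XY)^2\le\operatorname{per}(XX^{\mathsf T})\operatorname{per}(Y^{\mathsf T}Y)$ [19].
- **(F2)** If $f$ is a real stable polynomial with non-negative coefficients, homogeneous of degree $m$ in $m$ variables, then its coefficient of $x_1\cdots x_m$ is at least $\frac{m!}{m^m}\inf_{x>0}f(x)/\prod_jx_j$ [8]. Products of linear forms with positive coefficients are real stable. Identifying variables, substituting real values, and extracting coefficients preserve stability, unless the result is zero.
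- **(F3)** For a non-negative matrix $X$ and a doubly stochastic matrix $\Gamma$ supported within the support of $X$,
$$\operatorname{per}(X)\ge\prod_{i,j:\,\Gamma_{ij}>0}(X_{ij}/\Gamma_{ij})^{\Gamma_{ij}}(1-\Gamma_{ij})^{1-\Gamma_{ij}}$$
by [9], [10]. Note that $(1-x)^{1-x}\ge e^{-x}$.
- **(F4)** If a sum $N$ of independent Bernoulli variables has integer mean $m$, then $\Pr(N=m)\ge(1+12\operatorname{Var}N)^{-1/2}$. Indeed, $m$ is a mode [20]. Add an independent uniform variable on $[-\frac12,\frac12]$, and use that a density bounded by $b$ has variance at least $1/(12b^2)$.

## IV. A Cut-Based Lower Bound on the Permanent

The next bound is obtained by removing the column constraints in the definition of the permanent one block at a time.

**Proposition 7.** Let $A\in\Omega_n$ have positive entries. Let $D_1,\dots,D_q\subseteq[n]$ be disjoint and non-empty, and let $T$ be the complement of their union. For each $i$, let $S_i$ contain $D_i$ and be disjoint from $D_1,\dots,D_{i-1}$. Then
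$$\ell(A)\ge\sum_{i}\ell_{|D_i|}+\sum_{j\in T}\psi(\nu_j)-\frac12\sum_i\log\Bigl(1+C_0\,h\bigl(w_1(S_i)\bigr)\Bigr),$$
where $C_0$ is an absolute constant.

*Proof.* See Appendix A. ∎

Apply this to a positive $\Gamma\in\Omega_m$, $m\ge2$, with $q=1$, $S_1=[m]$, and $T$ consisting of a column of largest norm. Using (2), we recover the following estimate from [12], which is trivial for $m=1$:
$$\ell(\Gamma)\ge\ell_m+\frac{\|\Gamma\|_{\mathrm F}^2-1}{2m}.\tag{4}$$
We also need a version for slightly deficient matrices.

**Lemma 8.** There is an absolute constant $d_0>0$ with the following property. Let $\hat X\in\Omega_m$ satisfy $\|\hat X-J_m\|\le0.999$. Let $0<X\le\hat X$ entrywise, and suppose that the entries of $\hat X-X$ sum to $d\le d_0$. Then
$$\ell(X)\ge\ell_m+\frac{\|\hat X-J_m\|_{\mathrm F}^2}{4m}-Cd.$$

*Proof.* For $u,v\perp1_{[m]}$, put $f(u,v)\triangleq\sum_{i,j}X_{ij}e^{u_i+v_j}$ and $\rho^2\triangleq|u|^2+|v|^2$. We have
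$$\sum_{i,j}X_{ij}(u_i+v_j)\ge-2d\rho,\qquad\sum_{i,j}X_{ij}(u_i+v_j)^2\ge(0.001-2d)\rho^2.$$
Since $e^x\ge1+x+x^2/10$ for $|x|\le\sqrt2$, it follows that $f\ge f(0,0)-2d\rho+c\rho^2$ for $\rho\le1$. By convexity, $f$ attains its minimum $f_*$ at a point with $\rho\le Cd$, and $m-Cd\le f_*\le m$.

At that point $\Gamma_{ij}\triangleq(m/f_*)X_{ij}e^{u_i+v_j}$ is doubly stochastic, and $\operatorname{per}(X)=(f_*/m)^m\operatorname{per}(\Gamma)$. Also $\|\Gamma\|_{\mathrm F}^2\ge(1-Cd)(\|\hat X\|_{\mathrm F}^2-2d)$. The claim follows from (4) and $\|\hat X\|_{\mathrm F}^2-1=\|\hat X-J_m\|_{\mathrm F}^2$. ∎

## V. A Cut-Based Upper Bound on the Permanent of $M_t$

In this section and the next, $n\ge2$ and $A\in\Omega_n$ is invertible with positive entries. Such matrices are dense in $\Omega_n$, so this suffices for Theorem 4.

Given a partition $\mathcal P$, let $x=\sum_{V\in\mathcal P}x_V1_V$, where the $x_V$ are independent and uniform on the complex unit circle. Define
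$$\Xi_t(\beta)\triangleq\mathbb E\exp\bigl(-\beta L_t[x]\bigr)\le1.$$

**Lemma 9.** For $0\le\beta\le\beta'$,
$$\log\frac{\Xi_t(\beta)}{\Xi_t(\beta')}\ge c\sum_{V\in\mathcal P}\log\frac{1+\beta'w_t(V)}{1+\beta w_t(V)}.$$

*Proof.* We have $L_t[x]=\frac12\sum_{U\ne V}(1_U^{\mathsf T}M_t1_V)|x_U-x_V|^2$. Consider the law with density proportional to $e^{-\beta L_t[x]}$. Given the other variables, the argument $\theta$ of $x_V$ has density proportional to $e^{b\cos(\theta-\theta_0)}$, with $0\le b\le2\beta w_t(V)$. This density is at most $C\sqrt{1+b}$, so $\mathbb E|x_U-x_V|^2\ge c/(1+\beta w_t(V))$. Therefore
$$-(\log\Xi_t)'(\beta)\ge c\sum_V\frac{w_t(V)}{1+\beta w_t(V)},$$
and we integrate. ∎

In the next result the error is measured at a time $k$, whereas the gain is measured at any later time $k'$.

**Proposition 10.** There is an absolute constant $\beta_0>0$ such that, for all $1\le k\le k'$, some partition $\mathcal P$ satisfies $\operatorname{tr}(EL_k)\le C\kappa_k$ and
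$$\ell(M_{k'})\le\sum_{V\in\mathcal P}\ell_{|V|}+\log\Xi_k(\beta_0)-cR_{k'}+C\kappa_k.\tag{5}$$

*Proof.* See Appendices B and C. ∎

We now replace $\Xi_k$ by cuts of the kind that appear in Proposition 7.

**Lemma 11.** There is an absolute constant $\beta>0$ with the following property. For every $k\ge1$ and every partition $\mathcal P$, there are disjoint non-empty sets $W_1,\dots,W_q$, with $q\le|\mathcal P|$, and sets $U_1,\dots,U_q$ such that:

1. $U_i$ contains $W_i$ and is disjoint from $W_1,\dots,W_{i-1}$.
2. We have $w_k(W_i)\le|W_i|/100$ for each $i$, and
$$\sum_i\frac{w_k(W_i)}{|W_i|}\le2\operatorname{tr}(EL_k),\qquad\sum_i\min\bigl(w_k(W_i),1\bigr)\le R_k.$$
3. With $\Lambda\triangleq\sum_i\bigl(\ell_{|W_i|}-\frac12\log(1+\beta w_k(U_i))\bigr)$,
$$\sum_{V\in\mathcal P}\ell_{|V|}+\log\Xi_k(\beta_0)\le\Lambda+C\operatorname{tr}(EL_k).$$

*Proof.* See Appendix D. ∎

## VI. Comparing the Two Bounds

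### A. Following a cut along the powers of $A$

A cut for $M_k$ gives rise to much lighter cuts for $M_1$. For $U\subseteq[n]$, let $e_t(U)\triangleq L_1[A^t1_U]$. These numbers telescope:
$$\sum_{t=0}^{k-1}e_t(U)=w_k(U).\tag{6}$$

**Lemma 12.** Let $0\le t<k$ and $\varphi=A^t1_U$. Then $|\{\varphi>0.9\}|\ge|U|-10w_k(U)$. Moreover, there is a set $S$ with $\{\varphi>0.9\}\subseteq S\subseteq\{\varphi>0.1\}$ and
$$w_1(S)\le\tfrac54\Bigl(e_t(U)+\sqrt{22\,w_k(U)\,e_t(U)}\Bigr).$$
If $w_k(U)<1/22$, then $S=\{\varphi>0.9\}$ and $w_1(S)\le\frac54e_t(U)$.

*Proof.* By (3), $\sum_j\varphi_j(1-\varphi_j)\le w_k(U)$. Together with $\sum_j\varphi_j=|U|$, this gives the first claim. It also shows that $Z\triangleq\{0.05\le\varphi\le0.95\}$ has at most $22w_k(U)$ elements. Now
$$\int_{0.1}^{0.9}w_1(\{\varphi>s\})\,ds\le e_t(U)+\sqrt{|Z|\,e_t(U)}.$$
Indeed, edges meeting $Z$ contribute at most the second term, by Cauchy–Schwarz. Any other edge $\{i,j\}$ contributes only if $|\varphi_i-\varphi_j|\ge0.9$, and then at most $M_1(i,j)(\varphi_i-\varphi_j)^2$. Choose the best $s$. If $w_k(U)<1/22$, then $Z$ is empty. ∎

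Let $p$ be the number of eigenvalues of $M_1$ that are at least $0.99$.

**Lemma 13.** For each $\varepsilon>0$ there is $K(\varepsilon)$ such that, in the setting of Lemma 11 with $r=|\mathcal P|$ and $k\ge K(\varepsilon)\log n$,
$$\ell(A)\ge\Lambda+\bigl(c(p-r)-CR_k\bigr)_+-C\operatorname{tr}(EL_k)-\varepsilon.$$

*Proof.* For each $t\in\{0,\dots,k-1\}$, define the disjoint *cores* $B_i\triangleq\{A^t1_{W_i}>0.9\}$. Let $S_i$ be the set given by Lemma 12 for $U_i$. Then $S_i$ contains $B_i$ and avoids $B_1,\dots,B_{i-1}$. We will apply Proposition 7 with suitable $D_i\subseteq B_i$ and average over $t$.

*Sizes.* By Lemma 12, $|B_i|\ge|W_i|-10w_k(W_i)\ge0.9|W_i|$. Hence (2) gives
$$\sum_i\ell_{|B_i|}\ge\sum_i\ell_{|W_i|}-C\operatorname{tr}(EL_k).\tag{7}$$

*Cuts.* Put $w=w_k(U_i)$, and let $\bar w$ be the average of $w_1(S_i)$ over $t$. If $w\ge1/22$, then (6) and Lemma 12 give $\bar w\le8w/\sqrt k$, so
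$$h(\bar w)\le\frac{8w}{\sqrt k}\log(2+3\sqrt k).$$
Otherwise $\bar w\le2w/k$, so for any $x_0>0$,
$$h(\bar w)\le\frac{2w}{k}\log(2+1/x_0)+h(x_0).$$
We may assume $\varepsilon<1$, and take $x_0=(c\varepsilon/n)^2$. For large $K(\varepsilon)$, both cases give $C_0h(\bar w)\le\beta w+\varepsilon/n$. By concavity, the average of the total cut term in Proposition 7 is at most
$$\frac12\sum_i\log\bigl(1+\beta w_k(U_i)\bigr)+\varepsilon.\tag{8}$$

*Choice of $D_i$.* If $\nu(B_i)\le1.1$, put $D_i=B_i$. Otherwise let $m=|B_i|$, and remove from $B_i$ the $b=\lceil m/20\rceil$ elements with largest $\nu_j$. Since $m-b+1\ge0.95m$,
$$\sum_{j\in B_i\setminus D_i}\psi(\nu_j)+\ell_{m-b}-\ell_m\ge b\left(\psi\Bigl(\frac{\nu(B_i)}m\Bigr)-\psi\Bigl(\frac1{m-b+1}\Bigr)\right)\ge c\,\nu(B_i).$$
Each $j$ outside all cores contributes $\psi(\nu_j)\ge\nu_j/2$. Thus
$$g\triangleq\sum_i\bigl(\ell_{|D_i|}-\ell_{|B_i|}\bigr)+\sum_{j\in T}\psi(\nu_j)\ge0.$$
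Call $B_i$ *good* if $\nu(B_i)\le1.1$ and $w_k(W_i)\le0.01$. Let $N$ be the complement of the union of the good cores. At most $100R_k$ cores violate the second condition, so
$$\nu(N)\le Cg+110R_k.\tag{9}$$

*Counting eigenvalues.* A good core $B$ has $w_1(B)\le0.02$, by Lemma 12. The compression of $M_1$ to the vectors supported on $B$ with sum zero has trace $\nu(B)-1+w_1(B)/|B|\le0.12$. Hence, if a real vector $f$ sums to zero on $B$,
$$\sum_{\{i,j\}\subseteq B}M_1(i,j)(f_i-f_j)^2\ge(0.98-0.12)\sum_{j\in B}f_j^2.$$

Let $\mathcal H$ consist of the vectors in the span of the top $p$ eigenvectors of $M_1$ that sum to zero on each good core. Then $\dim\mathcal H\ge p-r$. For a unit vector $f\in\mathcal H$ we have $L_1[f]\le0.01$, and so $\sum_{j\notin N}f_j^2\le0.012$. Its restriction $f_N$ to $N$ therefore satisfies $|Af_N|^2\ge(\sqrt{0.99}-\sqrt{0.012})^2\ge1/2$.

Summing over an orthonormal basis of $\mathcal H$ gives $\nu(N)\ge(p-r)/2$. By (9), $g\ge(c(p-r)-CR_k)_+$ for every $t$. Combining this with (7) and (8) proves the lemma. ∎

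### B. Proofs of Theorems 4 and 3

**Proof of Theorem 4.** We choose absolute constants in the following order: a small $\varepsilon_0$, a large integer $H$, a small $\varepsilon$, and a large $K$. Put $k_1=\lceil K\log n\rceil$ and $k'=2^Hk_1$. By (F1), it suffices to show that $\ell(M_{k'})\le\ell(A)$.

Cauchy–Schwarz gives $\operatorname{tr}M_{2k}\le\operatorname{tr}M_k^2$, that is, $\kappa_k\le\operatorname{tr}M_k-\operatorname{tr}M_{2k}$. Hence some $k\in\{k_1,2k_1,\dots,2^{H-1}k_1\}$ satisfies
$$H\kappa_k\le\operatorname{tr}M_{k_1}-\operatorname{tr}M_{k'}.$$
Take $\mathcal P$ from Proposition 10 for $(k,k')$, and put $r=|\mathcal P|$ and $R=R_{k'}\ge R_k$. Hölder's inequality for Schatten norms gives $\operatorname{tr}M_{k_1}\le\operatorname{tr}M_1^{k_1}$. By (3), $\operatorname{tr}M_{k'}\ge\operatorname{tr}(EM_{k'})\ge r-R$. Therefore
$$H\kappa_k\le\operatorname{tr}M_1^{k_1}-r+R.\tag{10}$$

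*Case 1: $s\triangleq R+(p-r)_+\ge\varepsilon_0$.* For large $K$ we have $\operatorname{tr}M_1^{k_1}\le p+n\cdot0.99^{k_1}\le p+\varepsilon$. We obtain
$$\begin{aligned}
\ell(A)-\ell(M_{k'})&\overset{(a)}{\ge}cR+\bigl(c(p-r)-CR\bigr)_+-C\kappa_k-\varepsilon\\
&\overset{(b)}{\ge}cs-C(s+\varepsilon)/H-\varepsilon\ \overset{(c)}{\ge}\ 0.
\end{aligned}$$
Here (a) combines Proposition 10 with Lemmas 11 and 13. In (b) we keep only a small fixed multiple of the positive part and use (10). Step (c) holds by the choice of $H$ and $\varepsilon$.

*Case 2: $R<\varepsilon_0$ and $p\le r$.* Now $\sum_Vw_k(V)\le R$. By (6), some $t<k$ has $\sum_Ve_t(V)\le R/k$. By Lemma 12, the disjoint sets $B_V\triangleq\{A^t1_V>0.9\}$ have more than $|V|-1$ elements each. They therefore partition $[n]$, with $|B_V|=|V|$, and
$$x\triangleq\sum_Vw_1(B_V)\le\frac{5R}{4k}.$$

Define the disjoint row sets $B'_V\triangleq\{A1_{B_V}>1/2\}$. By (3), the $\ell^1$-distance between $1_{B'_V}$ and $A1_{B_V}$ is at most $2w_1(B_V)<1$. So $|B'_V|=|V|$. Let $X_V$ be the submatrix of $A$ with rows $B'_V$ and columns $B_V$. It can be completed to a doubly stochastic matrix $\hat X_V\ge X_V$ by adding total mass at most $2w_1(B_V)$.

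Let $\hat A$ consist of the blocks $\hat X_V$ in these positions and zeros elsewhere. Then $\|A-\hat A\|_{\mathrm F}\le4x$. The singular values of $\hat A$ after the first $r$ are those of the matrices $\hat X_V$ restricted to vectors of sum zero. Since $p\le r$,
$$\|\hat X_V-J_{|V|}\|\le\sqrt{0.99}+4x\le0.999.$$
Put $\Delta\triangleq\sum_V\|\hat X_V-J_{|V|}\|_{\mathrm F}^2$. Lemma 8 and $\operatorname{per}(A)\ge\prod_V\operatorname{per}(X_V)$ give
$$\ell(A)\ge\sum_V\ell_{|V|}+\frac{\Delta}{4n}-\frac{CR}{k}.$$

The squared Frobenius distance from $A$ to a matrix of rank $r$ is at most $2\Delta+32x^2$. Thus the eigenvalues of $M_1$ after the first $r$ sum to at most this quantity, and each is below $0.99$. By (10), $H\kappa_k\le2\cdot0.99^{k_1-1}\Delta+CR$. Using (5) and $\Xi_k\le1$, we conclude that
$$\ell(A)-\ell(M_{k'})\ge\Bigl(\frac1{4n}-C\cdot0.99^{k_1}\Bigr)\Delta+\Bigl(c-\frac CH-\frac Ck\Bigr)R\ge0.\qquad∎$$

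**Proof of Theorem 3.** Let $a=\lfloor k/2\rfloor$ and $b=\lceil k/2\rceil$. By (F1),
$$\operatorname{per}(A^k)^2\le\operatorname{per}\bigl(A^a(A^a)^{\mathsf T}\bigr)\operatorname{per}\bigl((A^b)^{\mathsf T}A^b\bigr).$$
Apply Theorem 4 to $A^{\mathsf T}$ and to $A$. ∎

## VII. Matrices That Require a Logarithmic Exponent

We construct a matrix $B$ that carries a circulation through many entries of very small weight. This makes $\operatorname{per}(B)$ small. The circulation cancels in $BB^{\mathsf T}$ and $B^{\mathsf T}B$.

**Proof of Theorem 5.** Put $m=56k$, $s=100k^2$, $N=\lceil se^m/2\rceil$, and $w=s/(2N)\le e^{-m}$. Take disjoint sets $V_1,\dots,V_m$ of size $s$ and a set $V_{m+1}$ of size $N$. Define a doubly stochastic matrix $B$ on their union as follows.

- For $a\le m$, a row in $V_a$ spreads mass $1/2$ uniformly over $V_a$ and mass $1/2$ uniformly over $V_{a+1}$.
- A row in $V_{m+1}$ has diagonal entry $1-w$ and spreads mass $w$ uniformly over $V_1$.

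A permutation of positive weight sends the same number $f$ of rows from each set to the cyclically next one. Hence
$$\begin{aligned}
\operatorname{per}(B)&=\Bigl(\frac{s!}{s^s}\Bigr)^{m}\sum_{f=0}^s\left(\binom sf2^{-s}\right)^{m}\binom Nf\frac{f!}{N^f}\,w^f(1-w)^{N-f}\\
&\le(s+1)\,e^{-ms/8}\Bigl(\frac{s!}{s^s}\Bigr)^{m}.
\end{aligned}$$
Here we used $\binom sf2^{-s}\le e^{-s/8}$ for $f\le s/4$, and $w^f\le e^{-ms/4}$ otherwise.

Let $M$ be $BB^{\mathsf T}$ or $B^{\mathsf T}B$. Its diagonal entries on $V_{m+1}$ have product at least $(1-w)^{2N}\ge e^{-2s}$. Let $X$ be its principal submatrix on $V_1\cup\dots\cup V_m$. The row sums of $X$ are constant on each $V_a$. By (3), their total deficiency is at most $s/4+Nw\le s$.

Add the deficiencies uniformly inside the diagonal blocks to get a doubly stochastic matrix $\Gamma$. The entries of $X$ in these blocks are at least $1/(4s)$, so $X\le\Gamma\le5X$. Thus $\sum\Gamma_{ij}\log(\Gamma_{ij}/X_{ij})\le5\sum(\Gamma_{ij}-X_{ij})\le5s$, and (F3) yields
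$$\operatorname{per}(M)\ge e^{-ms-7s}.$$

Let $D=J_s\oplus\dots\oplus J_s\oplus I_N$, so that $DB=BD=B$. Let $A$ be the block cyclic matrix whose $k$ successive non-zero blocks are $B,B^{\mathsf T},D,\dots,D$. Then $A^k$ is a direct sum of $k$ matrices, each equal to $BB^{\mathsf T}$ or $B^{\mathsf T}B$. Also $\operatorname{per}(A)=\operatorname{per}(B)^2\operatorname{per}(D)^{k-2}$. By (2),
$$\log\frac{\operatorname{per}(A^k)}{\operatorname{per}(A)}\ge\frac{ms}4-7ks-km\Bigl(1+\frac12\log s\Bigr)-2\log(s+1).$$
The right-hand side equals $700k^3-56k^2(1+\log(10k))-2\log(100k^2+1)$, which is positive for $k\ge2$. The order of $A$ is $k(ms+N)\le e^{60k}\le n$. A direct sum with an identity matrix gives order exactly $n$. ∎

## VIII. Conclusion and Open Problems

Foregger's conjecture holds, and the smallest admissible exponent has order $\log n$. Two questions remain.

- Our constant in Theorem 3 is large, and we have not computed it. Does the smallest admissible exponent, divided by $\log n$, converge?
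- The matrices in Section VII are not symmetric. For which natural classes of doubly stochastic matrices does an exponent independent of $n$ suffice?

## Appendix A. Proof of Proposition 7

For a positive matrix $\theta$, let $Z_i(\theta)\triangleq\sum_\sigma\prod_l\theta_{l\sigma(l)}$. The sum is over all maps $\sigma:[n]\to[n]$ for which every column outside $D_1\cup\dots\cup D_i$ has exactly one preimage. Put
$$G_i\triangleq\inf_{\theta>0}\Bigl(\log Z_i(\theta)-\sum_{l,j}a_{lj}\log\frac{\theta_{lj}}{a_{lj}}\Bigr).$$
Taking $\theta=A$ gives $G_0\le\log\operatorname{per}(A)$.

**Step 1: the last stage.** We claim that
$$G_q\ge\sum_{j\in T}\sum_l(1-a_{lj})\log(1-a_{lj})\ge\sum_{j\in T}\bigl(\psi(\nu_j)-1\bigr).\tag{11}$$
The second inequality is Jensen's inequality for $\psi$. For $q=0$, the first is (F3).

Otherwise, put $n_0=n-|T|$, $u_l=\sum_{j\notin T}\theta_{lj}$, and $b_l=\sum_{j\notin T}a_{lj}$. Take the direct sum of $N$ copies of the $n\times|T|$ matrix $(\theta_{lj})_{j\in T}$. Append $Nn_0$ columns having entry $u_l$ in each copy of row $l$. The resulting matrix has permanent $(Nn_0)!\,Z_q(\theta)^N$.

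Apply (F3), with entries $a_{lj}$ in the copies and $b_l/(Nn_0)$ in the appended columns. Taking $N$-th roots and letting $N\to\infty$, Stirling's formula gives
$$Z_q(\theta)\ge\prod_l(u_l/b_l)^{b_l}\prod_l\prod_{j\in T}(\theta_{lj}/a_{lj})^{a_{lj}}(1-a_{lj})^{1-a_{lj}}.$$
By the AM–GM inequality, $(u_l/b_l)^{b_l}\ge\prod_{j\notin T}(\theta_{lj}/a_{lj})^{a_{lj}}$. This proves (11).

**Step 2: pooling a block.** Fix $i$, and put $m=|D_i|$ and $N(\sigma)=|\sigma^{-1}(D_i)|$. Define $Z^=$ and $G^=$ like $Z_i$ and $G_i$, with the additional constraint $N(\sigma)=m$.

In $\prod_l\sum_j\theta_{lj}x_j$, identify the variables indexed by $D_1\cup\dots\cup D_{i-1}$ with one variable $x_0$. Extract the coefficient of
$$x_0^{|D_1|+\dots+|D_{i-1}|}\prod_{j\notin D_1\cup\dots\cup D_i}x_j.$$
The result is a homogeneous stable polynomial of degree $m$ in $(x_j)_{j\in D_i}$. Its multilinear coefficient is $Z_{i-1}(\theta)$. Its values are those of $Z^=$ at column scalings of $\theta$. Since the columns of $A$ sum to one, (F2) gives
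$$G_{i-1}\ge G^=+\ell_m-m.\tag{12}$$

**Step 3: releasing the total.** We show that
$$G^=\ge G_i-\tfrac12\log\bigl(1+C_0h(w_1(S_i))\bigr).\tag{13}$$
For $i=1$ we have $G^==G_1$, so let $i\ge2$. Call $(l,j)$ *crossing* if exactly one of the conditions $(A1_{S_i})_l>1/2$ and $j\in S_i$ holds. By (3), the total $A$-weight $x$ of the crossing entries satisfies $0<x\le2w_1(S_i)$.

For any positive weights, sample $\sigma$ proportionally to its term in $Z_i$. Let $\chi$ be the expected number of crossing entries that it uses. We claim that
$$\operatorname{Var}N\le\chi.\tag{14}$$
Take independent samples $\sigma,\sigma'$ and consider the edges on which they differ. Give each edge at an unconstrained column its own endpoint. The components are then alternating cycles and alternating paths whose ends lie in $D_1\cup\dots\cup D_i$.

Exchanging $\sigma$ and $\sigma'$ on any component preserves their joint law. Hence $\mathbb E(N(\sigma)-N(\sigma'))^2$ is the expected number of paths with exactly one end in $D_i$. Each such path uses a crossing entry, which proves (14).

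Now fix $\theta$. Multiply its crossing entries by $e^{-s}$, where $s\ge0$, and its columns in $D_i$ by $e^t$. Let $\Phi(s,t)$ be the expression defining $G_i$, evaluated at these weights. As $N$ takes values on both sides of $m$, the function $\Phi(s,\cdot)$ has a unique minimizer $t(s)$, which depends smoothly on $s$.

At this minimizer $\mathbb EN=m$. Moreover, $Y(s)\triangleq\Phi(s,t(s))-G_i\ge0$ satisfies $Y'(s)=x-\chi(s)$. By stability, $N$ is a sum of independent Bernoulli variables. So (F4) and (14) give, for every $s\ge0$,
$$\log Z^=(\theta)-\sum_{l,j}a_{lj}\log\frac{\theta_{lj}}{a_{lj}}\ge G_i+Y(s)-sx-\tfrac12\log\bigl(1+12\chi(s)\bigr).\tag{15}$$

Put $\xi=12x$ and
$$s_0\triangleq\int_0^\infty\frac{12\,dy}{(1+2\xi)e^{2y}-(1+\xi)}=\frac{6\log(2+1/\xi)}{1+\xi}.$$
Some $s\in[0,s_0]$ satisfies $1+12\chi(s)\le(1+2\xi)e^{2Y(s)}$. Otherwise $-12Y'>(1+2\xi)e^{2Y}-(1+\xi)$ throughout $[0,s_0]$, which contradicts $Y\ge0$.

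For this $s$, the right-hand side of (15) is at least
$$G_i-\tfrac12\log(1+2\xi)-\frac{h(\xi)}{2(1+\xi)}.$$
Since $h(\xi)/(1+\xi)\le\min(h(\xi),1)$, this is at least $G_i-\frac12\log(1+Ch(\xi))$. This proves (13). Summing (12) and (13) over $i$ and using (11) completes the proof. ∎

## Appendix B. A Random Partition

Write $M=M_k$, $L=L_k$, $w=w_k$, and $\kappa=\kappa_k>0$. For a part $V$, let $\kappa_V$ be the trace of the compression of $M$ to the vectors supported on $V$ with sum zero. Thus $\sum_V\kappa_V=\operatorname{tr}(FM)$.

**Lemma 14.** There is a random partition with $\mathbb EF\preceq400L$, all of whose outcomes satisfy
$$\operatorname{tr}(FM)+\operatorname{tr}(EL)\le C\kappa.\tag{16}$$

*Proof.* Give each $j$ the mass $\mu_j=M(j,j)$. The total mass is at least $1$. Let $G$ be the Gram matrix of real vectors $g_j$, and put $d_{ij}=|g_i-g_j|$, so that $\operatorname{tr}(LG)=\frac12\sum_{i,j}M(i,j)d_{ij}^2$.

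Let $\rho_j$ be the least radius for which the closed ball around $j$ has mass at least $0.9$. Then $|\rho_i-\rho_j|\le d_{ij}$, so $L[\rho]\le\operatorname{tr}(LG)$. For pairs with $d_{ij}<\min(\rho_i,\rho_j)$, use
$$M(i,j)\rho_i\rho_j\le\sqrt{\mu_i\mu_j}\,\rho_i\rho_j\le\tfrac12(\mu_j\rho_i^2+\mu_i\rho_j^2).$$
These pairs contribute at most $0.9|\rho|^2$ to $M[\rho]$. All other pairs have $\rho_i\rho_j\le2d_{ij}^2$. Thus $M[\rho]\le0.9|\rho|^2+4\operatorname{tr}(LG)$, and so $|\rho|^2\le50\operatorname{tr}(LG)$.

Process the points by increasing $\rho_j$. Make $j$ a center unless an earlier center lies within distance $2\rho_j$. Then assign every point to a nearest center. The part of a center contains its ball, so each part has mass at least $0.9$. Moreover,
$$\operatorname{tr}(FG)\le4|\rho|^2\le200\operatorname{tr}(LG).$$

Let $\Pi$ be the set of partitions whose parts have mass at least $0.9$ and which satisfy $\operatorname{tr}(FM)\le400\kappa$. For $G\succ0$, apply the construction to $G/\operatorname{tr}(LG)+M/\kappa$. This gives a member of $\Pi$ with $\operatorname{tr}(FG)\le400\operatorname{tr}(LG)$. By continuity and the minimax theorem, some distribution on $\Pi$ has $\mathbb EF\preceq400L$.

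It remains to bound $\operatorname{tr}(EL)$ on $\Pi$. We have $w(V)/|V|=1-\mu(V)+\kappa_V\le0.1+\kappa_V$. At most $4000\kappa$ parts have $\kappa_V>0.1$. Let $r'$ be the number of remaining parts. On the span of their indicators, $L[f]\le0.4|f|^2$.

So $M$ has $r'$ eigenvalues $\lambda\ge1/2$, each satisfying $1\le\lambda+2\lambda(1-\lambda)$. Hence $r'\le\operatorname{tr}M+2\kappa$, and
$$\operatorname{tr}(EL)=|\mathcal P|-\operatorname{tr}M+\operatorname{tr}(FM)\le C\kappa.\qquad∎$$

## Appendix C. Proof of Proposition 10

We keep the notation of Appendix B and put $M'=M_{k'}$, $L'=L_{k'}$, $R=R_{k'}$, $a=1/800$, and $P_m(u)=u^m/m!$. We write $\mathbb E_S$ for expectation under the complex Gaussian law with covariance $S$. We repeatedly use the following identity and bound, valid when $S^{-1}=S_0^{-1}-H\succ0$:
$$\mathbb E_{S_0}\bigl[f(\zeta)e^{H[\zeta]}\bigr]=\frac{\det S}{\det S_0}\,\mathbb E_Sf(\zeta),\qquad\log\frac{\det S}{\det S_0}\le\operatorname{tr}(SH).\tag{17}$$

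**Step 1: a change of measure.** Write $z=E\zeta$ and $y=F\zeta$. For each fixed $\zeta$, Lemma 14 and Jensen's inequality show that $\exp(\frac12L[\zeta]-a|y|^2)$ has mean at least $1$ over the random partition. We can therefore fix a partition satisfying (16) for which
$$\operatorname{per}(M')\le\mathbb E_{M'}\Bigl[e^{\frac12L[\zeta]+(1-a)|y|^2}\cdot e^{-|y|^2}\prod_j|\zeta_j|^2\Bigr].$$
Absorb the first factor using (17). The new covariance is $S=(E+Q)^{-1}$, where
$$Q\triangleq M'^{-1}-I-\tfrac12L+aF\succeq\tfrac12(M'^{-1}-I)+aF.\tag{18}$$
Here we used $L\preceq L'\preceq M'^{-1}-I$. It follows that $M'\preceq S\preceq M'/a\preceq M/a$. By (16), $\operatorname{tr}(FS)\le C\kappa$, and the determinant ratio is at most $e^{C\kappa}$.

Let $z_V,y_V$ denote restrictions to $V$, and put $u_V=|z_V|^2$ and $s_V=|y_V|^2$. The AM–GM inequality within each part gives
$$\ell(M')\le\sum_V\ell_{|V|}+C\kappa+\log\mathcal I,\qquad\mathcal I\triangleq\mathbb E_S\prod_Ve^{-s_V}P_{|V|}(u_V+s_V).\tag{19}$$

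For each $z$, let $\bar y=\bar y(z)$ minimize $Q[z+y]$ over the range of $F$, and let $Q_E[z]$ be the minimum. With $y'=y-\bar y$, we have $Q[\zeta]=Q_E[z]+Q[y']$. Thus $z$ and $y'$ are independent, and $y'$ has density proportional to $e^{-Q[y']}$. On the range of $E$, the covariance of $z$ is $Z=(I+Q_E)^{-1}=ESE$. By (3) and (18),
$$\mathbb E|\bar y|^2+\mathbb E|y'|^2\le C\kappa,\qquad\mathbb EQ_E[z]=\operatorname{tr}(E-ESE)\le R,\qquad Q_E[z]\ge\tfrac a2L'[z].\tag{20}$$
For the last inequality, note that $Q[\zeta]\ge a(L'[\zeta]+L'[y])$.

**Step 2: nearly isolated parts.** Put $t_V=w(V)+\kappa_V>0$. Call $V$ *isolated* if $t_V\le t_0$, and *ordinary* otherwise. The absolute constant $t_0\le2^{-12}$ will be fixed in Step 5. We claim that, for every $\zeta$,
$$|y|^2\le800\,Q[\zeta],\qquad\sum_{V\text{ isolated}}\frac{|y_V|^2}{t_V}\le8\,Q[\zeta].\tag{21}$$
The first inequality follows from (18).

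For the second, put $B=A^k$, write $\zeta=B^{\mathsf T}\xi$, and let $v_V=\sum_{j\in V}\sum_lB_{lj}|\xi_l-\zeta_j|^2$. Then
$$\sum_Vv_V=(M^{-1}-I)[\zeta]\le2Q[\zeta].$$
Fix $V$. Let $b=B1_V$, and let $\alpha$ be the mean of $\zeta$ on $V$. Since $y_V$ has sum zero, Cauchy–Schwarz gives
$$|y_V|^4=\Bigl|\sum_l\overline{(By_V)_l}\,(\xi_l-\alpha)\Bigr|^2\le\Bigl(\sum_l\frac{|(By_V)_l|^2}{b_l}\Bigr)\bigl(v_V+|y_V|^2\bigr).$$
In the last sum, indices with $b_l\ge1/2$ contribute at most $2M[y_V]\le2\kappa_V|y_V|^2$. Each other index contributes at most $\sum_{j\in V}B_{lj}|y_j|^2\le b_l|y_V|^2$. By (3), these $b_l$ sum to at most $2w(V)$. Hence $|y_V|^2\le2t_V(v_V+|y_V|^2)$. For isolated $V$ this gives $|y_V|^2\le4t_Vv_V$, proving (21).

**Step 3: separating $z$ from $y$.** Put $\eta=1/6400$ and $\vartheta=1/(1+\eta)$. Fix $0<\gamma\le a/8$ with $e^{2\gamma}\vartheta e^{1-\vartheta}\le1$.

Consider a part of size $m$, and drop the subscript $V$. Put $\delta=|\bar y_V|^2$ and $s'=|y'_V|^2$, so that $s\le2\delta+2s'$. We will obtain a bound
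$$e^{-s}P_m(u+s)\le e^{2\omega\delta}\sum_{j=0}^mb_j(y')P_j(u),\qquad b_j(y')\ge0,\tag{22}$$
whose coefficients satisfy
$$\sum_{j=0}^mb_j(y')e^{\gamma(m-j)}\le\exp\Bigl(\omega's'+C\bigl(w(V)/m+\kappa_V\bigr)\Bigr).\tag{23}$$

*Ordinary parts.* Take $\omega=\eta$ and $\omega'=2\eta$. The function $g(u)=e^{-u}P_m(u)$ increases on $[0,\vartheta m]$, and its logarithmic derivative is at most $\eta$ beyond that interval. So
$$g(u+s)\le e^{\eta s}\bigl(g(u)+g(\vartheta m)\mathbf 1_{u\le m}\bigr).$$
For $u\le m$ we have $e^u\le2\sum_{j\le m}P_j(u)$, since $m$ is a median of the Poisson law with mean $m$. This gives (22). Also $g(\vartheta m)\le e^{-2\gamma m}$, so the sum in (23) is at most
$$e^{2\eta s'}\bigl(1+2(m+1)e^{-\gamma m}\bigr)\le e^{2\eta s'+C/m}.$$
Finally, $1/m\le(w(V)/m+\kappa_V)/t_0$.

*Isolated parts.* Take $\omega=t_V^{-1/2}$ and $\omega'=4$. If $m=1$, then $s=0$ and there is nothing to prove. For $m\ge2$, the logarithmic derivative of $P_m$ is at most $\omega$ on $[m/\omega,\infty)$. Therefore
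$$P_m(u+2s'+2\delta)\le e^{2\omega\delta}\bigl(P_m(u+2s')+(e/\omega)^m\bigr).$$
Expanding $P_m(u+2s')=\sum_jP_j(u)P_{m-j}(2s')$ gives (22). The sum in (23) is at most $e^{4s'}(1+(3\sqrt{t_V})^m)$, and $(3\sqrt{t_V})^m\le Ct_V/m$.

We now integrate the exponential factors. By (21), $\sum_V\omega'_Vs'_V\le\frac12Q[y']$. So (17) and (20) give
$$\mathbb E\exp\Bigl(\sum_V\omega'_Vs'_V\Bigr)\le\exp\bigl(8\,\mathbb E|y'|^2\bigr)\le e^{C\kappa}.\tag{24}$$

Similarly, $H[z]\triangleq2\sum_V\omega_V\delta_V\le\frac12Q_E[z]$. Absorbing $e^{H[z]}$ changes the covariance of $z$ to $\hat Z=(I+Q_E-H)^{-1}\preceq2Z$. By (17), (20), and (21), the logarithm of the determinant ratio is at most
$$2\,\mathbb EH[z]\le C\kappa+32\sqrt{t_0}\,R.\tag{25}$$
Moreover, on the range of $E$,
$$\hat Z\preceq\bigl(I+\tfrac a4EL'E\bigr)^{-1}\preceq N\triangleq I-\gamma EL'E.$$

**Step 4: passing to phases.** Put $c_{UV}=1_U^{\mathsf T}M'1_V$. In the basis $(1_V)_V$, the operator $N$ is a stochastic matrix. Its off-diagonal entries are $N_{VU}=\gamma c_{UV}/|V|$, and its diagonal entries are at least $1/2$. For $0\le j_V\le|V|$,
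$$\mathbb E_{\hat Z}\prod_VP_{j_V}(u_V)\overset{(a)}{\le}\Bigl[\prod_Vx_V^{j_V}\Bigr]\prod_V(Nx)_V^{j_V}\overset{(b)}{\le}\mathbb E_x\prod_V|(Nx)_V|^{j_V}.$$
The square brackets denote coefficient extraction. Step (a) applies (F1) to the covariance matrices in the orthonormal basis $(1_V/\sqrt{|V|})_V$, with index $V$ repeated $j_V$ times; the coefficient is unchanged by diagonal similarity. Step (b) is Cauchy's formula, with independent uniform phases $x_V$.

Let $f_V=\sum_Uc_{UV}|x_U-x_V|^2/|V|\le4$. Then $1-|(Nx)_V|^2\ge\gamma f_V/2$, so $|(Nx)_V|\le e^{-\gamma f_V/4}$. Since $\sum_V|V|f_V=2L'[x]$, we get
$$\mathbb E_{\hat Z}\prod_VP_{j_V}(u_V)\le\Xi_{k'}(\gamma/2)\prod_Ve^{\gamma(|V|-j_V)}.\tag{26}$$

**Step 5: collecting the bounds.** Combining (22)–(26) with (16) yields
$$\log\mathcal I\le\log\Xi_{k'}(\gamma/2)+32\sqrt{t_0}\,R+C\kappa.$$
By Lemma 9 and $L'\succeq L$,
$$\log\Xi_{k'}(\gamma/2)\le\log\Xi_k(\gamma/4)-c_1R,$$
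where $c_1>0$ depends only on $\gamma$. Fix $t_0$ so that $32\sqrt{t_0}\le c_1/2$. Then (19) gives (5) with $\beta_0=\gamma/4$. ∎

## Appendix D. Proof of Lemma 11

Write $w=w_k$. Let $0<\beta\le\beta_0$, to be fixed below, and put $\rho=\sum_{V\in\mathcal P}\min(\beta w(V),1)$. Call a part *weak* if $\beta w(V)<1$, and *strong* otherwise. Call a set $W$ *leaky* if $w(W)>|W|/100$. At most $100\operatorname{tr}(EL_k)$ parts are leaky.

We will produce pairs $(W,U)$ such that
$$\sum_{V\in\mathcal P}\ell_{|V|}+\log\Xi_k(\beta)\le\sum_{(W,U)}\Bigl(\ell_{|W|}-\tfrac12\log\bigl(1+\beta w(U)\bigr)\Bigr)+C_1\rho,\tag{27}$$
with $C_1$ independent of $\beta$. Each weak part $V$ supplies the pair $(V,V)$, and the logarithms for these pairs sum to at most $\rho$. If there is no strong part, (27) follows from $\Xi_k\le1$.

**Reduction to spanning trees.** Otherwise, form a graph whose nodes are the strong parts and, if there are weak parts, their union. The number of nodes is $N\le2\rho$. Give the edge $\{U,V\}$ weight $\beta1_U^{\mathsf T}M_k1_V$, and add a spanning path of unit weights. Call the resulting graph $G$.

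Identifying the phases of the weak parts and adding the path changes the exponent in $\Xi_k(\beta)$ by at most $4\rho+4N$. For a node $v$ with incident weights $c_u$, degree $d=\sum_uc_u$, and $\bar x=\sum_uc_ux_u/d$, we have
$$\sum_uc_u|x_v-x_u|^2=d|x_v-\bar x|^2+\sum_{\{u,u'\}}\frac{c_uc_{u'}}d|x_u-x_{u'}|^2.$$
The average of $e^{-d|x_v-\bar x|^2}$ over the unit circle is at most $C/\sqrt d$. The remaining term is the one produced by Gaussian elimination of $v$ from the Laplacian. Eliminating $N-1$ nodes and using the matrix-tree theorem gives
$$\Xi_k(\beta)\le e^{C\rho}\,\tau(G)^{-1/2},\tag{28}$$
where $\tau$ is the weighted number of spanning trees.

**Contraction.** Let $\bar d(v)$ be the expected degree of $v$ in a weighted random spanning tree. Then $\sum_v\bar d(v)$ is less than twice the number of nodes, and
$$\sum_{e\ni v}c_e\,\tau(G/e)=\bar d(v)\,\tau(G).$$
If $v$ represents $U\ne[n]$, its weighted degree is at least $1+\beta w(U)$. So some edge $e$ at $v$ satisfies
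$$\tau(G)\ge\frac{1+\beta w(U)}{\bar d(v)}\,\tau(G/e).\tag{29}$$
The same holds after any sequence of contractions.

Give each node a *label*. Initially a strong part is its own label, and the union of the weak parts has the empty label. To *retire* a node with label $W$ representing $U$, record $(W,U)$ and contract an edge satisfying (29). The merged node keeps the other endpoint's label, unless both labels are leaky, in which case it receives their union.

While there are $f\ge1$ nodes with leaky labels, retire one of them with $\bar d(v)\le2N/f$. During this phase $f$ strictly decreases, and every leaky label equals the set represented by its node. The product of the values $\bar d(v)$ is at most $(2N)^N/N!\le(2e)^N$.

Afterwards, repeatedly retire a node with $\bar d(v)\le2$. Record the last node too; it has $U=[n]$ and $w(U)=0$. We obtain
$$\tau(G)\ge(4e)^{-N}\prod_{\text{recorded}}\bigl(1+\beta w(U)\bigr).$$
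Every initial label is recorded exactly once, possibly enlarged. Together with (28), this proves (27).

**Choice of $\beta$ and of the sets.** By Lemma 9 and concavity,
$$\log\Xi_k(\beta_0)\le\log\Xi_k(\beta)-c\rho\log\frac{1+\beta_0/\beta}{2}.$$
Fix $\beta$ small enough that the last term cancels $C_1\rho$ in (27).

A pair with leaky $W$ has $U=W$. By (2), it contributes at most $1+\frac12\log(100/\beta)$ to (27). There are at most $100\operatorname{tr}(EL_k)$ such pairs. Discard them, along with the pair whose label is empty. This gives Property 3.

List the remaining recorded pairs in reverse order of retirement, followed by the remaining pairs from weak parts. Their labels are disjoint, there are at most $|\mathcal P|$ of them, and Property 1 holds.

Each remaining label is non-leaky, and is either a part of $\mathcal P$ or a union of leaky parts. Labels of each kind contribute at most $\operatorname{tr}(EL_k)$ to $\sum_iw(W_i)/|W_i|$. The last bound in Property 2 follows from subadditivity of cut weights. ∎
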